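\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\UU{\mathcal{U}}
\def\cS{\mathcal{S}}
\def\e{\epsilon}
\def\PSL{\mathrm{PSL}_2(\R)}
\def\tPSL{\widetilde{\mathrm{PSL}}_2(\R)}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Homeomorphism types of spaces of left orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which topological spaces occur as the space $LO(G)$ of all left orderings of a group. We show that a compact, metrizable, totally disconnected space $X$ is homeomorphic to $LO(G)$ for a four-generator group $G$ whenever some retraction of $X$ is a uniform limit of open self-embeddings with disjoint images. This gives a classification among tame spaces, a class containing all stable spaces: such an $X$ is the space of left orderings of a group that is not locally indicable if and only if $X\cong X\sqcup X$. The groups are amalgams of a dense group of M\"obius transformations with the lifted $(2,3,7)$ triangle group, and we list all of their left orderings.
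\end{abstract}

\maketitle

\section{The space of left orderings and its homeomorphism type}

A left ordering of a group $G$ is a total order preserved by left multiplication. We identify it with its positive cone $P=\{g: g>1\}$. The set $LO(G)$ of positive cones carries the topology generated by the sets $U_g=\{P:g\in P\}$, and $G$ acts on it by conjugation. By a \emph{Stone space} we will mean a non-empty compact, metrizable, totally disconnected space. Sikora \cite{Si} showed that $LO(G)$ is a Stone space when $G$ is countable and left-orderable, and one would like to know which Stone spaces arise.

The finite ones are those with $2^n$ points, by work of Tararin \cite{KM}, and Linnell \cite{Li} proved that $LO(G)$ is never countably infinite. If there are no isolated points then $LO(G)$ is a Cantor set. This happens for free products \cite{Ri} and for countable virtually solvable groups with infinitely many orderings \cite{RT}. The problem therefore concerns groups with isolated orderings. Navas \cite{Na} and Clay \cite{Cl} described the convex subgroups near the identity in such an ordering, and many examples have been constructed \cite{DD,It,MR}. Those constructions exhibit particular points of $LO(G)$. To identify the space one has to account for all of the other orderings as well.

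Following Mann and Rafi \cite{MRa}, call a point $x$ of a Stone space $X$ \emph{stable} if it has a clopen neighbourhood $U$ such that every neighbourhood of $x$ contains a clopen copy of $U$. We will say that $X$ is \emph{tame} if every non-empty closed $\Homeo(X)$-invariant subset contains a stable point. The stable spaces of \cite{BDR}, in which all points are stable, are tame. Recall also that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$.

\begin{theorem}\label{thm:class}
For a tame Stone space $X$, the following are equivalent.
\begin{enumerate}
\item $X\cong LO(G)$ for some group $G$ that is not locally indicable.
\item $X\cong LO(G)$ for some infinite four-generator group $G$ with finite abelianization.
\item $X\cong X\sqcup X$.
\item $\Homeo(X)$ has no finite orbit in $X$.
\end{enumerate}
\end{theorem}

The substance of this is a realization theorem, for which tameness is not needed.

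\begin{definition}
A Stone space $X$ is \emph{absorbing} if there are open embeddings $j_n:X\to X$, with pairwise disjoint images, that converge uniformly to a map $\rho:X\to X$ satisfying $\rho\circ\rho=\rho$.
\end{definition}

\begin{theorem}\label{thm:main}
Every absorbing Stone space is homeomorphic to $LO(G)$ for an infinite four-generator group $G$ with finite abelianization.
\end{theorem}

These results do not classify all spaces of orderings. The cases that remain are described in Section \ref{sec:ex}.

Our group will have one action on the line for each point of $T=\rho(X)$, commuting with the unit translation $z$. We force every ordering in which $z>1$ to come from a point of $T\times S^1$ together with an ordering of its stabilizer, and we arrange that all stabilizers are locally cyclic. One element $\e$ fixes a copy of $X$ in $T\times S^1$ and moves every other point down, so $U_z\cap U_\e$ is a copy of $X$. The conjugates of this set turn out to be dense in $U_z$, and the way they accumulate determines the space.

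The closest earlier work is that of Mann and Triestino \cite{MT}, who use the rigidity of the lifted $(2,3,7)$ triangle group to describe its orderings by base points in the circle. The idea of using that group to force the dynamics of a larger one is Calegari's \cite{Ca}. The element $\e$ imitates the least positive element in the ordering of $B_3$ from \cite{DD}. Our Baire category arguments extend the familiar proof that generic circle homeomorphisms generate a free group \cite{Gh}. A realization theorem of a different kind, for spaces of actions on the line, appears in \cite{BMRT}.

\section{Absorbing spaces}

Let $X$ be absorbing and put $T=\rho(X)$. For clopen $V\subset T$ write $X_V=\rho^{-1}(V)$.

\begin{lemma}\label{lem:abs}
If $B\subset X_V$ is clopen then $X_V\sqcup B\cong X_V$, and in particular $X\sqcup X\cong X$. If $A$ is clopen and $V\subset A\subset X_V$, then $A\cong X_V$.
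\end{lemma}
\begin{proof}
Let $A\subset X$ and $B\subset\rho^{-1}(A)$ be any clopen sets. There is $m$ with $j_n(B)\subset A$ for all $n\ge m$. Map $A\sqcup B$ to $A$ by $j_m$ on the second summand, by $j_{n+1}j_n^{-1}$ on $j_n(B)$ for $n\geq m$, and by the identity elsewhere. This bijection is continuous, because the sets $j_n(B)$ are clopen and the distance from $j_n$ to $j_{n+1}$ tends to zero. Hence $A\sqcup B\cong A$. Taking $A=X_V$ gives the first claim. For the second, $A\cong A\sqcup X_V\cong X_V$.
\end{proof}

We will recognize $LO(G)$ by the next criterion. Let $Y$ be a Stone space, $K\subset Y$ a closed set and $q:Y\to T$ a continuous map. By a \emph{copy of $X_V$} we mean the image of an open embedding $j:X_V\to Y\setminus K$ with $qj=\rho$.

\begin{proposition}\label{prop:rec}
Suppose that $q(K)=T$ and that $Y\setminus K$ is covered by copies of $X$. Suppose also that for each $P\in K$ and each neighbourhood $N$ of $P$, there is a clopen neighbourhood $V$ of $q(P)$ such that $V\subset q(N\cap K)$ and $N$ contains a copy of $X_V$. Then $Y\cong X$.
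\end{proposition}
\begin{proof}
We use Vaught's back-and-forth theorem \cite[\S5]{Ko}. It gives $Y\cong X$ provided there is a relation between their clopen sets which relates $Y$ to $X$, relates the empty set only to itself, and has the following property: if two sets are related, then any partition of either into two clopen sets is related, part by part, to a partition of the other.

For clopen $N\subset Y$, the set $V=q(N\cap K)$ is compact and, by hypothesis, open. Put
\[ \mu(N)=X_V\sqcup (N\setminus q^{-1}(V)), \]
and relate $N$ to $A\subset X$ if $A\cong\mu(N)$. Then $\mu(Y)=X$, and $\mu(N)$ is empty exactly when $N$ is.

If $N=N_1\sqcup N_2$, then $\mu(N_1)\sqcup\mu(N_2)$ is the disjoint union of $\mu(N)$ with finitely many clopen subsets of $X_V$. By Lemma \ref{lem:abs} it is homeomorphic to $\mu(N)$.

Conversely, suppose that $\mu(N)$ is partitioned. The summand $N\setminus q^{-1}(V)$ is a subset of $N$ and can be divided accordingly, so we may assume that it is empty and that $X_V=A_1\sqcup A_2$. The sets $V_i=A_i\cap T$ partition $V$. By compactness $N$ contains a copy $j(X_V)$. Put $B_1=j(A_1\cap X_{V_2})$ and $B_2=j(A_2\cap X_{V_1})$, and let
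\[ N_1=\big((N\cap q^{-1}(V_1))\setminus B_2\big)\cup B_1,\qquad N_2=N\setminus N_1 .\]
Then $\mu(N_i)=X_{V_i}\sqcup B_i$. This is homeomorphic to $A_i$, since $A_i\cap X_{V_i}\cong X_{V_i}$ by Lemma \ref{lem:abs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, assuming Theorem \ref{thm:main}]
Clearly (2) implies (1). If (3) holds then $X$ is a disjoint union of $2^n$ copies of itself for every $n$, which gives (4).

Suppose that $P\in LO(G)$ has finitely many conjugates. Given $g,h>1$, choose $n\geq1$ with $g^nPg^{-n}=P$. Right multiplication by $g^n$ preserves the ordering, so $hg^n>g^n\geq g$. Thus $P$ is Conradian, and $G$ is locally indicable by Conrad's theorem \cite{Co}. Therefore (1) implies (4).

It remains to show that (4) makes $X$ absorbing, since (2) and (3) then follow. In each minimal closed invariant set choose a stable point, with a neighbourhood as in the definition of stability. The translates of these neighbourhoods cover $X$, because the complement of their union contains no minimal set. So we can find finitely many of the chosen points $x_1,\dots,x_m$ and a clopen partition $X=\bigsqcup X_i$, with $x_i\in X_i$, such that $X_i$ is a finite disjoint union of sets homeomorphic to clopen subsets of the neighbourhood chosen for $x_i$.

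By (4) the minimal sets are infinite, hence perfect. Every neighbourhood of $x_i$ therefore contains infinitely many points of its orbit, and so contains a clopen set homeomorphic to $X_i$ that misses $x_i$. Choosing such sets successively in shrinking neighbourhoods, we obtain embeddings with disjoint images that converge to the retraction sending $X_i$ to $x_i$.
\end{proof}

\section{Families of actions on the line}

From now on $\rho:X\to T$ is fixed. Let $S^1=\R/\Z$ and $\Omega=T\times S^1$. Let $\HH$ be the group of homeomorphisms $g(t,x)=(t,g_t(x))$ of $T\times\R$ that are increasing in $x$ and commute with $z(t,x)=(t,x+1)$. It is a Polish group under uniform convergence. We put $\|g\|=\sup|g_t(x)-x|$. For a group containing $z$, a bar denotes the quotient by $\langle z\rangle$.

We say that $g\in\HH$ moves $(t,x)\in\Omega$ \emph{up}, \emph{fixes} it, or moves it \emph{down} according to the sign of $g_t(x)-x$. It is \emph{two-sided} at a fixed point $(t,x)$ if $g_t(y)-y$ takes both signs in every neighbourhood of $x$. For a homeomorphism of $\Omega$, two-sidedness refers to a lift fixing the point. A subset of $\Omega$ is \emph{thin} if it is closed and is nowhere dense in every fibre $\{t\}\times S^1$.

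We often make a choice for a single $t$ that remains valid for nearby parameters. A finite clopen partition of $T$ then gives a locally constant choice that is valid everywhere. We call this \emph{patching}.

\subsection{Two groups of M\"obius transformations}

Let $\PSL$ act on $S^1$ so that it contains the rotations, and let $\MM=C(T,\tPSL)\subset\HH$. Let $\UU\subset\MM$ be the open set of those $g$ for which every $g_t$ has fixed points in $\R$ and projects to a hyperbolic element.

\begin{lemma}\label{lem:gamma}
There is a dense subgroup $\Gamma=\langle\gamma_1,\gamma_2,z\rangle$ of $\MM$ such that $\bar\Gamma$ is free, and each non-trivial element of $\bar\Gamma$ is neither trivial nor parabolic in any fibre. The stabilizer in $\bar\Gamma$ of each point of $\Omega$ is cyclic.
\end{lemma}
\begin{proof}
For a non-trivial reduced word $w$, the analytic function $\mathrm{tr}^2w-4$ on $\PSL^2$ is not identically zero. So some pair of elliptic elements avoids the zeros of all these functions. Let $r_1,r_2$ be the one-parameter subgroups of $\tPSL$ covering the rotation groups that contain this pair, with $r_i(1)=z$. They are distinct, and hence generate $\tPSL$.

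Put $\gamma_i=r_i\circ f_i$ for a generic pair $(f_1,f_2)\in C(T,\R^2)$. The zero set of $\mathrm{tr}^2w(r_1(\alpha),r_2(\beta))-4$ is closed and nowhere dense in $\R^2$. Since locally constant maps are dense, a generic pair avoids it for every $w$. This gives the claims about non-trivial elements. Two elements with a common fixed point have trivial or parabolic commutator in that fibre, so stabilizers are abelian and therefore cyclic.

Given $f\in C(T,\R)$ and $\delta>0$, consider the functions $f_i$ such that $nf_i-f$ is within distance less than $\delta$ of $C(T,\Z)$ for some integer $n$. They form an open set. It is dense, by Kronecker's theorem applied to locally constant functions with small level sets whose values, together with $1$, are rationally independent. Hence, generically, the closure of $\Gamma\cdot C(T,\langle z\rangle)$ contains $r_1\circ f$ and $r_2\circ f$ for every $f$. It then contains all locally constant maps, and so equals $\MM$. Now $C(T,\langle z\rangle)$ is central, and $[\MM,\MM]$ is dense because $\tPSL$ is perfect. Therefore $[\Gamma,\Gamma]$ is dense in $\MM$.
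\end{proof}

\begin{lemma}\label{lem:bounded}
For every $R$ there is $m$ such that each $g\in\Gamma$ with $\|g\|\le R$ is a product of $m$ elements of $\Gamma\cap\UU$.
\end{lemma}
\begin{proof}
Let $\UU_0\subset\tPSL$ be the set corresponding to $\UU$ when $T$ is a point. It is open and symmetric, so its even powers form an increasing open cover of the connected group $\tPSL$. By the Cartan decomposition $g_t=rhr'$, where $h\in\UU_0\cup\{1\}\subset\UU_0^2$ and $r,r'$ are translations by at most $R+2$. So $g_t\in\UU_0^m$, with $m$ depending only on $R$. Patch the first $m-1$ factors, and approximate them by elements of $\Gamma$. The remaining factor then lies in $\Gamma\cap\UU$ as well.
\end{proof}

Let $\Delta\subset\tPSL$ be the preimage of the $(2,3,7)$ triangle group, viewed as a group of constant maps in $\MM$. It is perfect, and it is generated by a square root and a cube root of $z$. We normalize the square root to be $a(x)=x+1/2$. Stabilizers in $\bar\Delta$ of points of $S^1$ are trivial or generated by a hyperbolic element. We need the following known consequence of Matsumoto's rigidity theorem \cite{Ma}; see \cite{Ca,MT}.

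\begin{theorem}\label{thm:rigid}
Every action of $\Delta$ on $\R$ in which $z$ is the unit translation is semiconjugate to the standard one. In particular, it has the same translation numbers.
\end{theorem}

Elements $u_1,\dots,u_n\in\PSL$ are \emph{Schottky generators} if there are $2n$ disjoint closed arcs $D_i^\pm$ with $u_i(S^1\setminus\inte D_i^-)=D_i^+$. They freely generate a convex cocompact group $L$ whose limit set $\Lambda$ is nowhere dense. The action on $S^1\setminus\Lambda$ is free and properly discontinuous, with fundamental region $O=S^1\setminus\bigcup D_i^\pm$. We allow $n=0$.

\begin{lemma}\label{lem:mal}
There are an infinite normal subgroup $\Theta\lhd\bar\Delta$ and elements $e_1,e_2,\ldots\in\bar\Delta$ with the following property. If $u_i\in e_i\Theta$, $1\le i\le n$, are Schottky generators of $L$, then $g\Lambda\cap\Lambda=\emptyset$ for all $g\in\bar\Delta\setminus L$.
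\end{lemma}
\begin{proof}
Killing a suitable power of an element of infinite order gives a non-elementary hyperbolic quotient of $\bar\Delta$ \cite{Ol}. Divide it by its maximal finite normal subgroup, and call the result $\bar\Delta/\Theta$. A non-elementary hyperbolic group without non-trivial finite normal subgroups contains malnormal free subgroups of every finite rank. Indeed, it has hyperbolically embedded ones \cite[Theorem 2.24]{DGO}, and these are almost malnormal and torsion-free.

Choose a malnormal free subgroup $\langle e_1\rangle*F_2$ of rank three in $\bar\Delta/\Theta$, then a malnormal $\langle e_2\rangle*F_2$ in its second factor, and so on. Malnormality is transitive, free factors are malnormal, and $A*M$ is malnormal in $A*B$ whenever $M$ is malnormal in $B$. So $e_1,\dots,e_n$ freely generate a malnormal subgroup for each $n$. Lift the $e_i$ to $\bar\Delta$.

Now $L$ maps isomorphically onto this subgroup. Suppose that $g\ell g^{-1}=\ell'$ with $\ell,\ell'\in L\setminus\{1\}$. Then $g\in L\Theta$, and to prove $g\in L$ we may assume $g\in\Theta$. In that case $\ell=\ell'$, so $g$ lies in the centralizer of $\ell$, which is infinite cyclic. Since $L\cap\Theta=1$ we get $g=1$. Thus $L$ is malnormal. Finally, for convex cocompact subgroups of a Fuchsian group, the intersection of the limit sets is the limit set of the intersection \cite{SS}.
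\end{proof}

\subsection{The element $\e$}

\begin{lemma}\label{lem:Z}
There is an embedding $\iota:X\to(0,1/8)$ whose image misses the limit set of every Schottky subgroup of $\bar\Delta$, and such that the set
\[ Z=\{(\rho(\xi),\iota(\xi)):\xi\in X\}\subset\Omega \]
satisfies $gZ\cap Z=\emptyset$ for every non-trivial $g$ in $\bar\Gamma$ or in $\bar\Delta$.
\end{lemma}
\begin{proof}
A generic continuous map $X\to(0,1/8)$ is injective and avoids any given countable family of closed nowhere dense sets. For fixed $g$ the condition $gZ\cap Z=\emptyset$ is open. To see that it is dense, start with a locally constant map with values $v_1,\dots,v_m$. As $g_t$ has at most two fixed points, we can perturb these values so that $g_t(v_i)\neq v_j$ for all $i,j$. Now patch.
\end{proof}

The set $Z$ is thin, and it is homeomorphic to $X$ in a way that identifies the projection to $T$ with $\rho$.

\begin{lemma}\label{lem:eps}
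There are $c\in\Gamma$ and $s\in\HH$ such that
\begin{itemize}
\item[$(*)$] both $s$ and $c^{-1}sas^{-1}$ fix every point of $Z$, and $c^{-1}sas^{-1}$ moves all other points of $\Omega$ down.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J_0=[0,1/8]$, and give $T\times J_0$ a product metric $d\le1$. On this set define $h(t,x)=(t,x-d((t,x),Z)/100)$. It moves the endpoints of every fibre down by at least some $\delta\in(0,1/100]$. Choose $c\in\Gamma$ within $\delta/3$ of the translation by $3/4$. Let $s$ be the identity on $T\times J_0$, equal to $cha^{-1}$ on $T\times aJ_0$, and affine on the intervening intervals.

The map $sas^{-1}$ equals $ch$ on $T\times J_0$. At the endpoints of $J_0$ its displacement is at most $3/4-2\delta/3$. On $ch(T\times J_0)$ its displacement is less than $1/2$, and on the two remaining arcs it is affine. So outside $T\times J_0$ its displacement is less than that of $c$.
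\end{proof}

Fix $c$, and call $s$ \emph{admissible} if it satisfies $(*)$. The inequality in $(*)$ says that $s(a\eta)<cs(\eta)$ for $\eta\notin Z$. Hence admissibility survives all sufficiently small perturbations supported in a given compact set disjoint from $Z\cup aZ$.

\subsection{Amalgamating the two groups}

\begin{definition}
A \emph{stage} consists of elements $u_1,\dots,u_n\in\Delta$ and $x_1,\dots,x_n\in\Gamma$ such that the images of the $u_i$ lie in $e_i\Theta$ and are Schottky generators, and such that
\[ \cS_n=\{s\in\HH: s \text{ is admissible and } su_is^{-1}=x_i \text{ for } i\le n\} \]
is non-empty.
\end{definition}

By Lemma \ref{lem:eps} there is a stage with $n=0$. For a given stage we write $L\subset\bar\Delta$, $\Lambda$ and $O$ as above.

\begin{lemma}\label{lem:extend}
Suppose we are given a stage, an element $s\in\cS_n$, an element $g\in\Gamma\cap\UU$ and a non-empty open arc $I$. We can add a pair $(u_{n+1},x_{n+1})$ so that $x_{n+1}$ is conjugate in $\Gamma$ to a positive power of $g$, the new limit set meets $I$, and $\cS_{n+1}$ meets a prescribed neighbourhood of $s$.
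\end{lemma}
\begin{proof}
Choose disjoint closed arcs $I^\pm\subset O$ that miss the nowhere dense set $L(\iota(X)\cup a\iota(X))$, with some $L$-translate of $I^+$ contained in $I$.

The limit set of $\Theta$ is $S^1$, so the pairs of fixed points of its hyperbolic elements are dense in $S^1\times S^1$. Take $k,k'\in\Theta$ such that the attracting point of $k$ lies in $\inte I^+$, the repelling point of $k'$ lies in $\inte I^-$, and $e_{n+1}$ does not send the attracting point of $k'$ to the repelling point of $k$. For large $m$, the element $u=k^me_{n+1}k'^m\in e_{n+1}\Theta$ maps $S^1\setminus\inte I^-$ onto an arc $D\subset\inte I^+$.

By patching and the density of $\Gamma$, some $\Gamma$-conjugate of $g$ has its attracting and repelling points in $s_t(\inte I^+)$ and $s_t(\inte I^-)$ for every $t$. A large power $x$ of this conjugate maps $S^1\setminus s_t(\inte I^-)$ onto an arc $D_t\subset s_t(\inte I^+)$ for every $t$. Let $u_{n+1}$ be the lift of $u$ having fixed points, and let $x_{n+1}=x$. Both lists give Schottky generators in every fibre, and the new limit set meets $I$.

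Define $s'_t$ on the closure of the new fundamental region to agree with $s_t$ outside $I^+$, and to map the two arcs of $I^+\setminus D$ affinely onto those of $s_t(I^+)\setminus D_t$. Extend it equivariantly. The result preserves the cyclic order and has dense domain and image, so it extends to a homeomorphism of $S^1$ conjugating one list to the other. It is continuous in $t$ at a dense set of points of $S^1$, so it is jointly continuous by monotonicity.

The map $s'$ agrees with $s$ outside $T\times L(I^+\cup I^-)$, and $s'_t(\ell I^\pm)=s_t(\ell I^\pm)$ for $\ell\in L$. As we shrink $I^\pm$, the diameters of the arcs $\ell I^\pm$ tend to zero uniformly in $\ell$. So we can make a lift of $s'$ as close to $s$ as we wish. It is then admissible, and it lies in $\cS_{n+1}$.
\end{proof}

\section{Point stabilizers}

\subsection{A single stage}

Fix a stage, and let $H_n$ be the amalgam of $\Gamma$ and $\Delta$ that identifies the two copies of $z$ and identifies $x_i$ with $u_i$. Thus $\bar H_n=\bar\Gamma*_L\bar\Delta$. Each $s\in\cS_n$ defines an action of $H_n$ on $T\times\R$, in which $\Delta$ acts as $s\Delta s^{-1}$. Put $\e=c^{-1}a\in H_n$. The set $\cS_n$ is a $G_\delta$ subset of $\HH$, so it is a Baire space.

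\begin{proposition}\label{prop:generic}
For generic $s\in\cS_n$, the action of $H_n$ has the following properties.
\begin{enumerate}
\item The stabilizer of each point of $T\times\R$ is cyclic.
\item If $wZ\cap Z\ne\emptyset$ in $\Omega$, then $w\in\langle\e,z\rangle$.
\item An element that is not conjugate into $\langle\e\rangle$ is two-sided at each of its fixed points.
\end{enumerate}
\end{proposition}

The stabilizer of a point of $T\times\R$ maps isomorphically onto the stabilizer in $\bar H_n$ of its image, so we work in $\Omega$. Take two copies $\Omega_\Delta$ and $\Omega_\Gamma$ of $\Omega$, and regard $s$ as a map from the first to the second. Form a graph whose vertices are the $\bar\Delta$-orbits in $\Omega_\Delta$ and the $\bar\Gamma$-orbits in $\Omega_\Gamma$. Its edges are the $L$-orbits in $\Omega_\Delta$, with $L\eta$ joining $\bar\Delta\eta$ to $\bar\Gamma s\eta$. Label each vertex and edge with the corresponding stabilizer. The component containing a point is the quotient of the Bass--Serre tree by the stabilizer of that point in $\bar H_n$. Hence this stabilizer is the fundamental group of the component, as a graph of groups \cite{Se}.

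The set
\[ \Pi=(T\times\Lambda)\cup L(Z\cup aZ)\subset\Omega_\Delta \]
is thin. Call an edge \emph{pinned} if it lies in $\Pi$, and \emph{free} otherwise. Free edges have trivial groups. Call a vertex \emph{marked} if its group is non-trivial or it meets a pinned edge. A \emph{cycle} will mean an embedded circuit.

A \emph{word} is a composable string of elements of $\bar\Gamma$ and $\bar\Delta$ and of letters $s^{\pm1}$. Applying a word to a point traces a path in the graph. Each letter $s^{\pm1}$ \emph{crosses} an edge at a point of $\Omega_\Delta$.

We perturb $s$ as follows. A \emph{box} is a set $Q=V\times J$ disjoint from $\Pi$, with $V$ clopen and $J$ a closed arc, whose $L$-translates are pairwise disjoint. It comes with a smaller set $Q'=V\times J'$, where $J'\subset\inte J$ is a closed arc. We use only arcs with rational endpoints, so there are countably many boxes. Given $k\in\HH$ close to the identity and supported in $Q$, let $\hat k$ equal $\ell k\ell^{-1}$ on $\ell Q$ for each $\ell\in L$, and the identity elsewhere. Then $s\hat k\in\cS_n$, and $s\hat k\to s$ as $k\to1$.

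\begin{lemma}\label{lem:cycle}
For generic $s$, any word that fixes a point and traces a cycle of free edges once is two-sided at that point. Moreover, every non-trivial element of $\bar H_n$ has a thin fixed point set.
\end{lemma}
\begin{proof}
After a cyclic permutation the word has the form $ws$, it fixes $\eta\in\Omega_\Delta$, and $w$ crosses only free edges other than $L\eta$.

Fix $w$, a box $Q$, a compact set $E$ disjoint from the closed set $(T\times\Lambda)\cup LQ$, and $\delta>0$. Let $\mathcal B$ be the set of $s$ for which there is $\eta\in Q'$ such that $ws$ fixes $\eta$, the word $w$ applied to $s\eta$ crosses only at points of $E$, and the displacement of $ws$ fails to take both signs in the open $\delta$-interval about $\eta$ in its fibre. This set is closed. Countably many such sets cover all failures of the first claim, so it suffices to show that $\mathcal B$ has empty interior.

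Fix $s$, and let $f$ be the homeomorphism defined by $ws$. By compactness there is $\delta'<\delta$, smaller than the distance from $J'$ to $S^1\setminus J$, with the following property. If $w$ applied to $s\eta'$ crosses only in $E$, and $\eta''$ is within $\delta'$ of $\eta'$ in the same fibre, then $w$ applied to $s\eta''$ does not cross in $LQ$.

Choose an arbitrarily small $k$ supported in $Q$, with $\|k\|<\delta'/3$, such that the displacement of $fk$ takes both signs at distance less than $\delta'/3$ from each of its fixed points in $Q'$. In one fibre this is done by making $f_tk_t$ piecewise linear near $J'$ and transverse to the diagonal. The requirement is open in $t$, so we can patch.

Suppose that $\eta$ witnesses $s\hat k\in\mathcal B$. A path that does not cross in $LQ$ is the same for $s$ and for $s\hat k$. Taking $\eta'=k\eta$ above, we see that the perturbed word agrees with $fk$ within $\delta'/3$ of $\eta$. This contradicts the choice of $k$, and proves the first claim.

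In each fibre, the points whose component contains a marked vertex form a meagre set. So do those whose component contains a cycle of free edges, because a two-sided fixed point lies in the boundary of the fixed point set and there are countably many words. All other points have trivial stabilizer.
\end{proof}

\begin{lemma}\label{lem:bridge}
For generic $s$ there is no free edge such that, after it is deleted, each of its endpoints can still be joined to a marked vertex or to a cycle.
\end{lemma}
\begin{proof}
If $L\eta$ is such an edge, then each of $\eta$ and $s\eta$ admits a word that avoids $L\eta$ and either carries the point into $\Pi$, or fixes the point and represents a non-trivial element of $\bar H_n$. For a small enough box $Q$ with $\eta\in Q'$, neither word crosses in $L(\inte Q)$.

Fix the box, the two words, and the alternative that holds for each. Let $C(s)\subset\Omega_\Delta$ and $C'(s)\subset\Omega_\Gamma$ be the sets of points at which the respective word satisfies its alternative without crossing in $L(\inte Q)$. Then
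\[ \mathcal B=\{s: s(C(s)\cap Q')\cap C'(s)\neq\emptyset\} \]
is closed, and it suffices to show that it has empty interior.

Take $s$ satisfying Lemma \ref{lem:cycle}, so that $C(s)$ and $C'(s)$ are thin. There are arbitrarily small $k$ supported in $Q$ with
\[ k(C(s)\cap Q')\cap s^{-1}C'(s)=\emptyset .\]
To find one in a single fibre, cover $C(s)\cap Q'$ by finitely many short disjoint closed arcs in $\inte J$. Working in slightly larger disjoint arcs, compress each of them into a gap of $s^{-1}C'(s)$. Then patch. Since $C(s\hat k)=C(s)$ and $C'(s\hat k)=C'(s)$, we have $s\hat k\notin\mathcal B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
We first describe the subgraph of pinned edges. By Lemmas \ref{lem:mal} and \ref{lem:Z}, a $\bar\Delta$-vertex meeting a pinned edge is of one of two kinds.
\begin{itemize}
\item It meets $T\times\Lambda$. Then it has exactly one pinned edge, and its group is the group of that edge.
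\item It contains a point $\eta\in Z$. Then $\eta$ is unique, the vertex group is trivial, and the pinned edges are $L\eta$ and $La\eta$. Both end at $\bar\Gamma\eta$, because $s\eta=\eta$ and $sa\eta=c\eta$. The resulting cycle represents $\e$.
\end{itemize}
Also by Lemma \ref{lem:Z}, a $\bar\Gamma$-vertex contains at most one point of $Z$, and it has trivial group if it contains one. So a component of the pinned subgraph, possibly a single vertex, has at most one $\bar\Gamma$-vertex. Its fundamental group is $\langle\e\rangle$ if that vertex meets $Z$, and is a vertex group otherwise.

Now consider a component of the whole graph. Suppose that it has a marked vertex $v$. By Lemma \ref{lem:bridge} each free edge separates the component, and the side away from $v$ is a tree without marked vertices. So the component consists of a single pinned component, with trees of trivial groups attached. This proves (2), and shows that the stabilizer is conjugate to $\langle\e\rangle$ or to a vertex group. Vertex groups are cyclic, and their non-trivial elements are hyperbolic in the relevant fibre, hence two-sided.

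If there is no marked vertex, then all groups are trivial and Lemma \ref{lem:bridge} allows at most one cycle. The stabilizer is trivial or is generated by that cycle, and Lemma \ref{lem:cycle} applies.
\end{proof}

\subsection{The limit}

\begin{proposition}\label{prop:G}
There is $s\in\HH$ such that, with $\Delta'=s\Delta s^{-1}$ and $\e=c^{-1}sas^{-1}$, the group $G=\langle\Gamma,\Delta'\rangle\subset\HH$ has the following properties.
\begin{itemize}
\item[(G1)] The stabilizer of each point of $T\times\R$ is locally cyclic.
\item[(G2)] The element $\e$ fixes $Z$ pointwise and moves all other points down. If $gZ\cap Z\neq\emptyset$, then $g\in\langle\e,z\rangle$.
\item[(G3)] An element that is not conjugate into $\langle\e\rangle$ is two-sided at each of its fixed points.
\item[(G4)] Each element of $\Gamma\cap\UU$ has a positive power conjugate into $\Delta'$.
\item[(G5)] Given two distinct points in one fibre of $\Omega$, some element of $\Gamma\cap\Delta'$ moves the first up and the second down.
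\end{itemize}
\end{proposition}
\begin{proof}
Enumerate $H_0$, the set $\Gamma\cap\UU$ and the rational open arcs, and fix a complete metric on $\HH$. We construct successive stages, together with open sets $\mathcal O_n\subset\HH$ meeting $\cS_n$, starting from $\mathcal O_0=\HH$.

Choose $s_n\in\mathcal O_n\cap\cS_n$ as in Proposition \ref{prop:generic}. For $w,w'$ among the first $n$ elements of $H_0$, consider the following conditions on $s\in\HH$, each of which is open by compactness:
\begin{itemize}
\item $w$ and $w'$ have no common fixed point;
\item $wZ\cap Z=\emptyset$;
\item the displacement of $w$ takes both signs at distance less than $2^{-n}$ from each fixed point, within its fibre;
\item $\e$ moves down every point at distance at least $2^{-n}$ from $Z$.
\end{itemize}
Let $\mathcal O_{n+1}$ be an open neighbourhood of $s_n$, of diameter less than $2^{-n}$ and with closure in $\mathcal O_n$, on which all of the conditions that hold at $s_n$ continue to hold. Apply Lemma \ref{lem:extend} to the next element of $\Gamma\cap\UU$ and the next arc, so that $\cS_{n+1}$ meets $\mathcal O_{n+1}$.

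The $s_n$ converge to some $s\in\bigcap\mathcal O_n$. In the limit $\e$ fixes $Z$ and $su_is^{-1}=x_i$ for all $i$. So $G$ is a quotient of every $H_n$, and (G4) holds.

If $w,w'$ have a common fixed point for $s$, they have one for $s_n$ when $n$ is large. They then generate a cyclic subgroup of $H_n$, and hence of $G$. This proves (G1), and (G2) follows in the same way from the second and fourth conditions. If $w$ is not conjugate into $\langle\e\rangle$ in $G$, the same is true in every $H_n$. The third condition therefore holds at $s$ for all large $n$, which gives (G3).

Finally, the Fuchsian group generated by the images of all the $u_i$ has limit set $S^1$. The pairs of fixed points of its hyperbolic elements are thus dense in $S^1\times S^1$. Conjugating by $s$ gives (G5).
\end{proof}

\section{The left orderings of $G$}

Let $G$ be as in Proposition \ref{prop:G}. Say that $P\in LO(G)$ is \emph{based at} $\omega\in\Omega$ if it contains every element that moves $\omega$ up. Each left ordering of the stabilizer of a lift of $\omega$ extends uniquely to an ordering of $G$ based at $\omega$, in which the stabilizer is convex.

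\begin{proposition}\label{prop:based}
Every left ordering of $G$ in which $z>1$ is based at a unique point of $\Omega$.
\end{proposition}
\begin{proof}
Given two points of $\Omega$, some element of the dense subgroup $\Gamma\subset\MM$ moves one up and the other down. This gives uniqueness. We prove existence in three steps.

\emph{Step 1: a quasimorphism.} As $z$ is central, the elements lying between two powers of $z$ form a convex subgroup. Being convex, it contains every root of each of its elements. It therefore contains all conjugates of $\Delta'$, which are generated by roots of $z$. By (G4) it contains $\Gamma\cap\UU$, and by Lemma \ref{lem:bounded} it is all of $G$.

We may thus define $\phi:G\to\Z$ by $z^{\phi(g)}\le g<z^{\phi(g)+1}$. This function is non-decreasing, and $\phi(gh)-\phi(g)-\phi(h)\in\{0,1\}$. The limit $\bar\phi(g)=\lim\phi(g^n)/n$ is homogeneous, is invariant under conjugation, and satisfies $|\bar\phi-\phi|\leq1$.

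Apply Theorem \ref{thm:rigid} to the dynamical realization of the ordering of $\Delta'$, whose translation number is $\bar\phi$. We find that $\bar\phi(g)$ is the translation number of $g_t$, for every $g\in\Delta'$ and every $t$. By (G4), $\bar\phi$ vanishes on $\Gamma\cap\UU$. By Lemma \ref{lem:bounded}, $\phi$ is bounded on $\{g\in\Gamma:\|g\|\le R\}$ for each $R$.

\emph{Step 2: the parameter.} For $f\in C(T,\R)$ choose $g_f\in\Gamma$ within distance $1$ of the translation by $f$. The norms $\|g_{f+f'}^{-1}g_fg_{f'}\|$ are bounded, so $f\mapsto\phi(g_f)$ is additive up to a bounded error. Hence $\lambda(f)=\lim\phi(g_{nf})/n$ is additive and is at bounded distance from $\phi(g_f)$. It is bounded on bounded sets, so it is a continuous linear functional, and $\lambda(1)=1$. If $g\in\Gamma$ and $f(t)=g_t(0)$, then $\|g_f^{-1}g\|\le2$. Therefore
\begin{equation}\label{eq:lambda}
\phi(g)-\lambda\big(t\mapsto g_t(0)\big)\quad\text{is bounded on }\Gamma .
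\end{equation}

Let $\tau(g)(t)$ be the translation number of $g_t$. The map $\tau:\MM\to C(T,\R)$ is continuous, and \eqref{eq:lambda} gives $\bar\phi=\lambda\circ\tau$ on $\Gamma$. If $\bar\phi(g)$ and $\bar\phi(h)$ are positive then $g,h>1$, so $\bar\phi(gh)\ge0$. By density, for all $g,h\in\MM$,
\begin{equation}\label{eq:pos}
\lambda\tau(g)>0\text{ and }\lambda\tau(h)>0\quad\Longrightarrow\quad\lambda\tau(gh)\ge0 .
\end{equation}

Suppose that $m=\lambda(1_V)\notin\{0,1\}$ for some clopen $V\subset T$. Passing to the complement if necessary, assume $m>0$. Choose lifts $g_0,h_0\in\tPSL$ of parabolic elements that have fixed points, have none in common, and move no point up. Their translation numbers vanish, while that of $g_0h_0$ is some $\theta<0$. Let $g,h$ equal $g_0,h_0$ over $V$, and let both equal the translation by $\delta(1-m)$ elsewhere. Then
\[ \lambda\tau(g)=\lambda\tau(h)=\delta(1-m)^2,\qquad \lambda\tau(gh)=m\theta+2\delta(1-m)^2 ,\]
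which contradicts \eqref{eq:pos} for small $\delta>0$. So the clopen sets with $\lambda(1_V)=1$ form an ultrafilter, and $\lambda$ is evaluation at a point $t\in T$.

\emph{Step 3: the base point.} We now know that $\phi(g)-g_t(0)$ is bounded on both $G_1=\Gamma$ and $G_2=\Delta'$. As in the usual construction of a semiconjugacy \cite{Gh}, put
\[ \psi_i(k)=\sup_{g\in G_i}g_t^{-1}(\phi(gk)),\qquad k\in G .\]
Each $\psi_i$ is finite and non-decreasing, and $\psi_i(hk)=h_t(\psi_i(k))$ for $h\in G_i$.

If $\psi_1(k)-\psi_2(k)\notin\Z$, then (G5) gives $h\in G_1\cap G_2$ with $\psi_1(hk)>\psi_1(k)$ and $\psi_2(hk)<\psi_2(k)$. This would mean that both $hk>k$ and $hk<k$. So $\psi_1-\psi_2$ takes integer values.

Suppose that $\psi_1(k)$ and $\psi_1(k')$ are distinct modulo $\Z$. Multiplying $k'$ by a power of $z$, we may assume $k<k'<zk$. The two numbers $\psi_i(k')-\psi_i(k)$ then lie in $(0,1)$ and differ by an integer, so they are equal. Since $\psi_1$ takes more than one value modulo $\Z$, it follows that $\psi_1-\psi_2$ is constant.

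Hence $\psi_1$ is equivariant for all of $G$, and $\psi_1(k)=k_t(x)$ where $x=\psi_1(1)$. If $k_t(x)>x$, monotonicity gives $k>1$. So the ordering is based at $(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is generated by $\gamma_1,\gamma_2$ and two generators of $\Delta'$. A homomorphism $G\to\Z$ vanishes on the perfect group $\Delta'$, hence on $\Gamma\cap\UU$ by (G4), and hence on $G$. So the abelianization is finite.

Let $Y=U_z\subset LO(G)$, and let $\beta:Y\to\Omega$ assign to each ordering its base point. This map is equivariant and has closed graph, so it is continuous. Let $q:Y\to T$ be its first coordinate.

By (G2), the clopen set $W=U_z\cap U_\e$ contains exactly one ordering based at each point of $Z$, and no others. So $\beta$ maps each conjugate $g\cdot W$ homeomorphically onto $gZ$. Put
\[ K=Y\setminus\bigcup_{g\in G}g\cdot W .\]
Then $K$ is closed, and $Y\setminus K$ is covered by copies of $X$. Moreover $\beta(K)=\Omega$. Indeed, any ordering based outside $GZ$ lies in $K$. By (G2), so does the ordering based at a point of $gZ$ in which $g\e g^{-1}$ is negative.

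Let $P\in K$ be based at $\omega=(t,x)$, and let $N=Y\cap\bigcap_{i=1}^m U_{g_i}$ be a neighbourhood of $P$. Each $g_i$ either moves $\omega$ up or fixes it. We claim that some point of the fibre over $t$ is moved up by all of the $g_i$. This is clear if none of them fixes $\omega$. Otherwise, by (G1), those that fix $\omega$ are positive powers of one element $h\in P$, and it suffices to show that $h$ moves up points of this fibre arbitrarily close to $\omega$. There are two cases.
\begin{enumerate}
\item If $\omega\notin GZ$, this follows from (G3).
\item If $\omega\in gZ$, then $h=g\e^kg^{-1}$, and $k<0$ because $P\notin g\cdot W$. So $h$ moves up every point outside the thin set $gZ$.
\end{enumerate}

By the claim, $N$ contains $\beta^{-1}(V\times J)$ for some clopen neighbourhood $V$ of $t$ and some non-empty open arc $J$. Since $\beta(K)=\Omega$, we have $V\subset q(N\cap K)$. Since $Z\subset T\times[0,1/8]$ and $\Gamma$ is dense in $\MM$, there is $g\in\Gamma$ with $gZ\subset T\times J$. Then $(g\cdot W)\cap q^{-1}(V)$ is a copy of $X_V$ in $N$.

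Proposition \ref{prop:rec} now gives $Y\cong X$. Reversing orderings exchanges $Y$ with its complement, so $LO(G)\cong X\sqcup X\cong X$.
\end{proof}

\section{Examples and remaining cases}\label{sec:ex}

Let $C\subset[0,1]$ be the middle-thirds Cantor set, and let $C^+$ be its union with the midpoints of the deleted intervals. The maps $j_n(x)=(x+2)/3^n$ show that both spaces are absorbing, with $\rho$ constant. Finite disjoint unions of absorbing spaces are absorbing, and so is the product of an absorbing space with any Stone space.

\begin{corollary}
For every Stone space $S$, each of the spaces $S\times C^+$ and $(S\times C^+)\sqcup C$ is the space of left orderings of a four-generator group.
\end{corollary}

In our groups no point of $K$ is isolated. So, up to reversal and conjugation, every isolated ordering lies in $W$ and is discrete with least positive element $\e$. Compare the results of \cite{Cl} on the discreteness of isolated orderings.

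Two cases are left open. First, a tame space with a finite $\Homeo(X)$-orbit can only arise from a locally indicable group, with that orbit consisting of Conradian orderings. The finite spaces of Tararin are examples.

\begin{question}
If $G$ is countable and $LO(G)$ is infinite, can $\Homeo(LO(G))$ have a finite orbit?
\end{question}

A negative answer would allow the hypothesis on $G$ in Theorem \ref{thm:class}(1) to be replaced by countability when $X$ is infinite. Second, without tameness we have a necessary condition and a sufficient one, and we do not know where the boundary lies between them.

\begin{question}
Is $LO(G)$ absorbing for every countable left-orderable group $G$ that is not locally indicable?
\end{question}

\end{document}
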